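\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathbb L}}
\def\G{{\mathcal G}}
\def\map{\mathrm{map}}
\def\aut{\mathrm{aut}_1\,}
\def\rk{\mathrm{rank}\,}

\begin{document}

\title[Gottlieb Groups of Non-Null Components]{Gottlieb Groups of Non-Null Components of Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupton and Smith determined the generalized Gottlieb groups of the null component of a function space $\map(X,Y)$. We determine them for a class of non-null components, with $X$ arbitrary, under hypotheses on the evaluation subgroup $G_1(Y,X;f)$ and on a covering of $Y$. As a consequence, we compute the integral Gottlieb groups of every component of the free loop space of a $2$-complex, or an orientable $3$-manifold, with non-trivial torsion-free fundamental group. For $X$ finite and $Y$ a finite wedge of at least two simply connected spheres, we prove a dichotomy that covers all components: the Gottlieb groups are finite if $f$ is rationally null, and otherwise their ranks grow at the full exponential rate of $\pi_*(Y)$. We also identify the targets for which the Lupton--Smith rank formula holds on all components.
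\end{abstract}

\maketitle

\section{Introduction: Description of Results}\label{sec:intro}

For a connected based space $Y$, write $\aut Y$ for the identity component of the space of unbased self-maps of $Y$. The \emph{Gottlieb group} $G_n(Y)$ consists of the classes in $\pi_n(Y)$ that lift through the evaluation map $\omega\colon \aut Y\to Y$ \cite{Go69}. With a based space $A$ in place of $S^n$, the same definition gives the set $\G(A,Y)\subseteq[A,Y]$ of \emph{cyclic} classes \cite{Va69}. The rank of $G_n(Y)$ is denoted by $\gamma_n(Y)$.

Let $\map(X,Y;f)$ be the component of $f$ in the space of unbased maps $X\to Y$. For the null component, Lupton and Smith \cite{LS} proved that
\begin{equation}\label{eq:LS}
\G\big(\Sigma A,\map(X,Y;0)\big)\cong \G(\Sigma A,Y)\oplus\G\big(\Sigma(A\wedge X),Y\big).
\end{equation}
For $X$ and $Y$ finite, with $Y$ simply connected, they deduced the formula
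\begin{equation}\label{eq:rank}
\gamma_n\big(\map(X,Y;0)\big)=\sum_i\beta_i(X)\,\gamma_{n+i}(Y),
\end{equation}
in which the $\beta_i(X)$ are the Betti numbers. They concluded that these Gottlieb groups are finite for all large $n$.

Much less appears to be known about the other components. When $f$ is cyclic, its component has the homotopy type of the null one \cite[Th.3.7]{LS08}, so \eqref{eq:LS} persists. When $Y$ is aspherical, the components are aspherical and the question becomes one about centralizers \cite{Go69b}. Gatsinzi \cite{Ga12} has studied the rational problem for $Y$ an even-dimensional sphere.

This paper is about components of none of these kinds. The model result concerns the free loop space. Write $\pi=\pi_1(Y)$ and $\Lambda_gY=\map(S^1,Y;g)$ for $g\in\pi$. For a $C$-module $\Pi$, write $\Pi^C$ for the invariants and $\Pi_C$ for the coinvariants.

\begin{introtheorem}\label{intro:loops}
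Let $Y$ be a connected $2$-complex, or a connected $3$-manifold other than a closed one with $\pi\cong\Z$. Suppose that $\pi$ is torsion-free and that $Y$ is not aspherical. Let $C$ be the centralizer of an element $g\neq1$ of $\pi$.
\begin{enumerate}
\item If $C$ is cyclic, then $G_1(\Lambda_gY)\cong\Z\oplus\pi_2(Y)_C$, and
$$G_n(\Lambda_gY)\cong\pi_{n+1}(Y)_C\qquad\text{for }n\geq2.$$
\item If $C$ is not cyclic, then $G_1(\Lambda_gY)\cong\Z$, and $G_n(\Lambda_gY)=0$ for $n\geq2$.
\end{enumerate}
\end{introtheorem}

For these spaces, all the Gottlieb groups of $Y$ and of the null component vanish. So the groups in (1) are invisible to \eqref{eq:LS}. The formulas in (1) also hold for connected sums in any dimension $\geq3$, when $g$ is not conjugate into a summand and $\pi$ is not infinite dihedral (Corollary~\ref{cor:sum}).

Theorem~\ref{intro:loops} rests on a result in which $X$ is arbitrary. Say that $\alpha\colon A\to M$ \emph{pairs with} $\sigma\colon S\to M$ if $(\alpha\mid\sigma)\colon A\vee S\to M$ extends over $A\times S$ (cf.~\cite{Oda}), and write $\G(A,M;\sigma)$ for the set of such classes $\alpha$. The cyclic classes are those that pair with the identity of $M$. The substance of \eqref{eq:LS} is that, in the null component, it is enough to pair with the inclusion of the constant maps. A non-null component contains no constant maps, and we must find a substitute. Put
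$$M=\map(X,Y;f),\qquad P=f_\#\pi_1(X),\qquad C=G_1(Y,X;f)=\omega_\#\pi_1(M),$$
where $\omega\colon M\to Y$ is evaluation at the basepoint. Call a subgroup $\Gamma\subseteq\pi$ \emph{split} if the corresponding covering $Y_\Gamma$ is dominated by a wedge $K(\Gamma,1)\vee W$, with $W$ simply connected, through maps that induce the identity of $\Gamma$. For instance, $\pi$ is split if $Y$ is a suspension. If $Y$ is any $2$-complex, then each subgroup of cohomological dimension at most $2$ is split.

\begin{introtheorem}\label{intro:main}
Suppose that $P$ and $C$ lie in a common split subgroup, and that $C$ has an element of infinite order. Let $\sigma\colon K(C,1)\to M$ be a map for which $\omega\sigma$ induces the inclusion $C\subseteq\pi$. Then, for every simply connected $A$,
$$\G(A,M)=\G(A,M;\sigma).$$
If $C$ is free, then such a $\sigma$ exists, and $G_n(M)=\pi_n(M)^{\pi_1(M)}$ for $n\geq2$.
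\end{introtheorem}

The set $\G(A,M;\sigma)$ is the image of $[A,\map(K(C,1)\times X,Y)]$ in $[A,M]$. Thus, as in \eqref{eq:LS}, the self-maps of $M$ have disappeared from the answer.

For simply connected targets we turn to ranks. The next result places no condition on the component.

\begin{introtheorem}\label{intro:growth}
Let $X$ be a finite connected complex. Let $Y$ be a simply connected finite complex with the rational homotopy type of a wedge of at least two spheres. If $f\colon X\to Y$ is rationally null-homotopic, then $G_n(\map(X,Y;f))$ is finite for every $n$. Otherwise
$$\limsup_n\ \gamma_n\big(\map(X,Y;f)\big)^{1/n}=\limsup_n\ \big(\rk\pi_n(Y)\big)^{1/n}>1.$$
\end{introtheorem}

This rate is the largest that the homotopy groups of the function space allow. For these targets, \eqref{eq:rank} therefore holds on exactly the rationally null components. Finally, we settle when the rank statements of \cite{LS} carry over unchanged.

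\begin{introtheorem}\label{intro:sharp}
Let $Y$ be a simply connected finite complex, and consider all components of $\map(X,Y)$ for all finite connected $X$. Formula \eqref{eq:rank} holds on all of them if and only if $Y$ is a rational H-space. Each of them has finite Gottlieb groups in all large degrees if and only if $\pi_*(Y)\otimes\Q$ is finite-dimensional.
\end{introtheorem}

Section~\ref{sec:general} fixes the conventions and proves Theorem~\ref{intro:main}. Section~\ref{sec:loops} applies it to free loop spaces, and Section~\ref{sec:ranks} proves Theorem~\ref{intro:growth}. Section~\ref{sec:final} contains Theorem~\ref{intro:sharp} and describes the cases that remain open. In particular, we do not obtain a formula valid for every triple $(X,Y,f)$.

\section{Generalized Gottlieb Groups of Non-Null Components}\label{sec:general}

We work with compactly generated spaces. The letters $A$, $X$ and $Y$ denote connected based CW complexes, with no finiteness assumption unless one is stated. Function spaces are replaced by CW approximations where necessary. For finite $X$ this does not change the homotopy type \cite{Mi59}. We keep the notation $M$, $P$, $C$ of the Introduction. Note that $C$ centralizes $P$, since a loop in $M$ is a map $S^1\times X\to Y$.

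Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(G1)] We have $\G(A,M)\subseteq\G(A,M;\sigma)$ for every $\sigma$. A class in $\pi_n(M)$ pairs with a map from a wedge of circles if and only if each of the corresponding elements of $\pi_1(M)$ fixes it. For $n=1$ the action is by conjugation.
\item[(G2)] Given a based map $T\to\aut M$, the orbit map $T\to M$ carries $[A,T]$ into $\G(A,M)$.
\end{itemize}

We first restate the argument of Lupton and Smith \cite[\S2]{LS} in the form that serves as our pattern.

\begin{proposition}\label{prop:null}
Let $M=\map(X,Y;0)$, and let $\sigma\colon Y\to M$ be the inclusion of the constant maps. Then $\G(A,M)$ and $\G(A,M;\sigma)$ both equal the image of $[A,\map(X,\aut Y;0)]$ in $[A,M]$.
\end{proposition}

\begin{proof}
By adjunction, a pairing of $\alpha$ with $\sigma$ is a based lift of $\alpha$ to $\map(X,\aut Y;0)$. This space acts on $M$ by $(\theta\cdot u)(x)=\theta(x)(u(x))$. Now apply (G1) and (G2).
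\end{proof}

For a suspension, splitting off the constant maps gives \eqref{eq:LS}. We next collect some facts about coverings.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item If $\Gamma\subseteq\pi$ contains $P$ and $C$, and $f'$ is the based lift of $f$, then $\map(X,Y_\Gamma;f')\to M$ is a weak equivalence.
\item If $Y_\Gamma$ has the homotopy type of a $2$-complex and $\Gamma$ has cohomological dimension at most $2$, then $\Gamma$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map $S^n\times X\to Y$ extending $f$ carries the fundamental group into $\Gamma$. So it has a unique based lift, and the same is true of homotopies.

(2) The obstructions to a map $K(\Gamma,1)\to Y_\Gamma$ inducing the identity of $\Gamma$ lie in the groups $H^{n+1}(\Gamma;\pi_n(Y))$ with $n\geq2$, which vanish. Add a wedge $W$ of $2$-spheres generating $\pi_2(Y)$. The resulting map $K(\Gamma,1)\vee W\to Y_\Gamma$ is $2$-connected, so the identity of the $2$-complex $Y_\Gamma$ lifts through it up to homotopy.
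\end{proof}

As a model for $K(\Gamma,1)\vee W$ we use the bundle
\begin{equation}\label{eq:model}
E\Gamma\times_\Gamma F\longrightarrow B\Gamma,\qquad F=\bigvee_{g\in\Gamma}gW,
\end{equation}
where $\Gamma$ permutes the summands of $F$. The following lemma is the key to the section. Its proof uses the usual splitting of the homotopy groups of a wedge by its retractions.

\begin{lemma}\label{lem:shift}
Let $c$ be an element of infinite order in a split subgroup $\Gamma$.
\begin{enumerate}
\item Let $p(c)=c^d+\cdots\pm1$ be an integer polynomial of degree $d\geq1$, and let $n\geq2$. Then $p(c)$ acts injectively on $\pi_n(Y)$, and it acts surjectively only if $\pi_n(Y)=0$.
\item Let $u$ be a map from a CW complex to $F$, or to the universal cover $\widetilde Y$. If $cu$ is freely homotopic to $u$, then $u$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
The domination lifts to $\Gamma$-equivariant maps $\widetilde Y\to E\Gamma\times F\to\widetilde Y$ whose composite is homotopic to the identity. So $\pi_n(Y)$ is a submodule of $\pi_n(F)$, and it suffices to prove (2) for $F$.

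Group the summands so that $F=\bigvee_{j\in\Z}c^jV$, and put $F_j=\bigvee_{i\geq j}c^iV$. Let $p_j$ be the endomorphism of $\pi_n(F)$ induced by the retraction onto $F_j$. Then $p_ip_j=p_{\max(i,j)}$. By compactness, each $x$ satisfies $p_jx=x$ for $j\ll0$ and $p_jx=0$ for $j\gg0$. Hence $\pi_n(F)$ is the direct sum of the images of the orthogonal idempotents $p_j-p_{j+1}=c^j(p_0-p_1)c^{-j}$.

Let $H$ be the homotopy fibre of the retraction $F_0\to F_1$. It is simply connected, and $\pi_n(H)$ maps isomorphically onto the image of $p_0-p_1$. Thus
\begin{equation}\label{eq:induced}
\pi_n(F)=\bigoplus_{j\in\Z}c^j\pi_n(H).
\end{equation}
Define the width of a non-zero element to be the difference between the largest and the smallest $j$ at which it has a non-zero component. Multiplication by $p(c)$ increases width by exactly $d$. So it is injective, and its image in $\pi_n(Y)$ misses the non-zero elements of $\pi_n(Y)$ of least width. This proves (1).

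Let $T$ be the space of paths $\lambda$ in $F$ with $\lambda(1)=c\lambda(0)$. Evaluation at $0$ gives a fibration $\Omega F\to T\to F$ with connecting homomorphism $\pm(1-c)$. By \eqref{eq:induced}, this homomorphism is injective, and $\pi_n(H)$ maps isomorphically onto its cokernel. Therefore $\Omega H\to\Omega F\to T$ is a weak equivalence. A homotopy $u\simeq cu$ is a lift of $u$ to $T$. This lift deforms into the fibre $\Omega F$, so $u$ is null-homotopic.
\end{proof}

Here is the main theorem. It is slightly more general than Theorem~\ref{intro:main}, so as to give information in degree one.

\begin{theorem}\label{thm:main}
Suppose that $P$ and $C$ lie in a split subgroup $\Gamma$, and that $C$ has an element $c$ of infinite order. Let $\sigma\colon K=K(C,1)\to M$ be a map for which $\omega\sigma$ induces the inclusion of $C$. Let $\alpha\colon A\to M$ be such that $\omega\alpha$ is trivial on fundamental groups. Then $\alpha$ is cyclic if and only if it pairs with $\sigma$.
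\end{theorem}

\begin{proof}
Necessity is (G1). Suppose that $\alpha$ pairs with $\sigma$.

\emph{Step 1: reduction to the model.} By Lemma~\ref{lem:cover}(1), we may assume $Y=Y_\Gamma$. Let $i\colon Y\to Y^+$ and $r\colon Y^+\to Y$ be a domination by the space \eqref{eq:model}. Then $M$ is a homotopy retract of $M^+=\map(X,Y^+;if)$, and the groups $P$ and $C$ are the same for $M$ and for $M^+$. The class $i_*\alpha$ pairs with $i_*\sigma$. If $\mu$ is a pairing of $i_*\alpha$ with the identity of $M^+$, then $r_*\circ\mu\circ(1\times i_*)$ shows that $\alpha$ is cyclic. So we may assume that $Y$ is the bundle \eqref{eq:model}, with projection $p$.

\emph{Step 2: passage to sections.} The space $N=\map(X,B\Gamma;pf)$ is aspherical, and evaluation identifies $\pi_1(N)$ with the centralizer of $P$ in $\Gamma$ \cite{Go69b}. The image of $\pi_1(M)$ in this group is $C$. Up to homotopy, then, $p_*\sigma\colon K\to N$ is the covering that corresponds to this image. Let $\mathcal M\to K$ be the pullback of the fibration $\map(X,Y)\to\map(X,B\Gamma)$ along $p_*\sigma$. The component of $(k_0,f)$ in $\mathcal M$ maps to $M$ by a weak equivalence. We identify the two, so that $\sigma$ becomes a section of $\mathcal M\to K$.

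Put $B=K\times X$, and let $e\colon B\to B\Gamma$ be the adjoint of $p_*\sigma$. On fundamental groups, $e_\#(c',x)=c'f_\#(x)$. Let $B'\to B$ be the principal $\Gamma$-covering induced by $e$, and put $E=B'\times_\Gamma F$. A point of $\mathcal M$ over $k\in K$ is a section of $E\to B$ over $\{k\}\times X$.

Choose a pairing $h\colon A\times K\to M$ of $\alpha$ with $\sigma$. Its composite with $M\to K$ agrees with the projection on $K$, and also on fundamental groups. Since $K$ is aspherical, the two maps are homotopic relative to $K$. After lifting this homotopy, we may assume that $h$ is a map over $K$. It is then a family of sections of $E\to B$, or equivalently a $\Gamma$-equivariant map
$$h\colon A\times B'\longrightarrow F.$$

\emph{Step 3: this map is null-homotopic, non-equivariantly.} Let $B''$ be the basepoint component of $B'$, and let $q=(q_1,q_2)\colon B''\to K\times X$ be the covering projection. If $(c',x)\in\ker e_\#$, then $c'\in P$, so $c'$ commutes with $c$. Hence $c$ centralizes the image of $(q_1)_\#$. As $K$ is aspherical, $q_1$ has a self-homotopy under which the basepoint traces out $c$. Keeping $q_2$ fixed, we obtain a self-homotopy of $q$.

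Lift this homotopy to $B'$, starting at the inclusion of $B''$. By uniqueness of lifts, it ends at the restriction of the deck transformation $c^{\pm1}$. Thus $u=h|_{A\times B''}$ is homotopic to $c^{\pm1}u$, and Lemma~\ref{lem:shift}(2) shows that $u$ is null-homotopic. The other components of $B'$ are translates of $B''$. So $h$ is homotopic to the constant map at the wedge point.

\emph{Step 4: extension to self-equivalences.} By Step 3 and homotopy extension, the projection $A\times B'\times W\to W\subseteq F$ is homotopic to a map $\Phi_1$ with $\Phi_1(a,b,*)=h(a,b)$. Define $\Phi\colon A\times B'\times F\to F$ by
$$\Phi(a,b,gw)=g\,\Phi_1(a,g^{-1}b,w)\qquad(g\in\Gamma,\ w\in W).$$
Since $h$ is equivariant, these formulas agree at the wedge point, where they give $h(a,b)$. The map $\Phi$ is equivariant, so it defines a family of self-maps $\Phi_a$ of $E$ over $B$. Each $\Phi_a$ carries the zero section, given by the wedge point, to $h(a,-)$.

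On every summand $gW$, the map $\Phi(a,b,-)$ is freely homotopic to the inclusion. It therefore induces the identity on the homology of the simply connected complex $F$, and is a homotopy equivalence. By Dold's theorem \cite{Do63}, each $\Phi_a$ is a fibre homotopy equivalence.

Composition with the $\Phi_a$ now gives a map $\Theta\colon A\times\mathcal M\to\mathcal M$. Let $m_0\in\mathcal M$ be the zero section over $k_0$. Then $\Theta(a,m_0)=\alpha(a)$. At the basepoint $a_0$ of $A$, the map $\Theta(a_0,-)$ is a based homotopy equivalence from the component of $m_0$ to $M$. Let $\Psi$ be a based homotopy inverse. The restriction of $\Theta\circ(1\times\Psi)$ to $A\vee M$ is homotopic to $(\alpha\mid1)$, so $\alpha$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
The first assertion is a case of Theorem~\ref{thm:main}. If $C$ is free, take $K(C,1)$ to be a wedge of circles, and lift a basis of $C$ to $\pi_1(M)$ to obtain $\sigma$. For $n\geq2$, (G1) gives
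$$\pi_n(M)^{\pi_1(M)}\subseteq\G(S^n,M;\sigma)=G_n(M)\subseteq\pi_n(M)^{\pi_1(M)}.\qedhere$$
\end{proof}

A map $\sigma$ also exists whenever $Y=K(\pi,1)\vee W$ and $f$ takes values in $K(\pi,1)$. In that case $C$ is the whole centralizer of $P$, and $\sigma$ is the inclusion of $\map(X,K(\pi,1);f)$.

When $X$ is a suspension, we can also handle the case $C=1$.

\begin{proposition}\label{prop:rigid}
Suppose that $C=1$, and that some $g\in P$ of infinite order lies in a split subgroup. Then $\omega\colon M\to Y$ is null-homotopic. If $X$ is a suspension, then $M$ is an H-space, so that $\G(A,M)=[A,M]$ for all $A$.
\end{proposition}

\begin{proof}
Since $C=1$, the map $\omega$ lifts to $\widetilde\omega\colon M\to\widetilde Y$. Move the point of evaluation around a loop in $X$ that maps to $g$. This gives a homotopy $\widetilde\omega\simeq g^{\pm1}\widetilde\omega$, and Lemma~\ref{lem:shift}(2) applies. As $\omega$ is null-homotopic, the identity of $M$ deforms into the fibre, and $M$ is dominated by the based function space $\map_*(X,Y;f)$. For $X$ a suspension, this is a component of a loop space, and so has the homotopy type of an H-space. A retract of an H-space is an H-space.
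\end{proof}

\begin{corollary}\label{cor:hyp}
Let $Y$ be a $2$-complex in which every non-trivial element of $\pi$ has infinite cyclic centralizer, as happens when $\pi$ is free or torsion-free hyperbolic. Let $f$ be non-trivial on fundamental groups. If $C\neq1$, or if $X$ is a suspension, then $G_n(M)=\pi_n(M)^{\pi_1(M)}$ for $n\geq2$.
\end{corollary}

\begin{proof}
Infinite cyclic subgroups are split, by Lemma~\ref{lem:cover}(2). If $C=1$, apply Proposition~\ref{prop:rigid}. Otherwise $C$ is infinite cyclic, because it centralizes $P\neq1$. The centralizer of a generator of $C$ is infinite cyclic and contains both $P$ and $C$, so Theorem~\ref{intro:main} applies.
\end{proof}

For such $Y$, this covers every non-null component of the free bouquet spaces $\map(S^1\vee\cdots\vee S^1,Y)$, whose null components are treated in \cite[\S3]{LS}.

\section{Explicit Decompositions: Gottlieb Groups of Free Loop Spaces}\label{sec:loops}

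We now take $X=S^1$. The evaluation subgroup $C$ is then the centralizer of $g$.

\begin{theorem}\label{thm:loops}
Suppose that $Y$ is not aspherical, and let $g\in\pi$ have infinite order.
\begin{enumerate}
\item If $C$ is infinite cyclic and split, then $G_1(\Lambda_gY)\cong\Z\oplus\pi_2(Y)_C$, and $G_n(\Lambda_gY)\cong\pi_{n+1}(Y)_C$ for $n\geq2$.
\item If $Y$ is a $2$-complex, and $C$ is torsion-free and not cyclic, then $G_1(\Lambda_gY)\cong\Z$, and $G_n(\Lambda_gY)=0$ for $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=\Lambda_gY$ and $V_n=\pi_{n+1}(Y)/(1-g)\pi_{n+1}(Y)$ for $n\geq1$. On higher homotopy groups, the connecting homomorphism of the evaluation fibration is $1-g$, up to a unit \cite{Wh46}. In both cases $g$ lies in a split subgroup, so $1-g$ is injective by Lemma~\ref{lem:shift}(1). Hence $\pi_n(M)=V_n$ for $n\geq2$, and there is an extension
$$0\to V_1\to\pi_1(M)\to C\to1.$$
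Transport of the fibre is given by conjugation of loops. So $\pi_1(M)$ acts on each $V_n$ through the usual action of $C$, and (G1) gives $G_n(M)\cap V_n\subseteq V_n^C$.

\emph{The groups $G_n(M)\cap V_n$ in case (1).} Theorem~\ref{thm:main} and (G1) give $G_n(M)\cap V_n=V_n^C$ for all $n\geq1$. Choose a generator $t$ of $C$ with $g=t^k$ and $k>0$, and put $\nu=1+t+\cdots+t^{k-1}$. We have $1-g=(1-t)\nu$, and both factors are injective on $\pi_{n+1}(Y)$. Consequently $(1-t)x$ lies in the image of $1-g$ if and only if $x$ lies in the image of $\nu$. Likewise, $\nu y$ lies in the image of $1-g$ if and only if $y$ lies in the image of $1-t$. So $\nu$ induces an isomorphism $\pi_{n+1}(Y)_C\cong V_n^C$.

\emph{The groups $G_n(M)\cap V_n$ in case (2).} We claim that
\begin{equation}\label{eq:noinv}
V_n^D=0\quad\text{whenever }\langle g\rangle\subseteq D\subseteq C\text{ and }D/\langle g\rangle\text{ is infinite.}
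\end{equation}
A torsion-free virtually cyclic group is cyclic, so the claim applies to $D=C$, and gives $G_n(M)\cap V_n=0$.

To prove the claim, collapse the $1$-skeleton of $\widetilde Y$. This gives a $\pi$-equivariant map $q\colon\widetilde Y\to F=\bigvee_{x\in\pi}xW$, where $W$ is a wedge of $2$-spheres. On $H_2$, it is the inclusion of the cellular cycles $Z_2$ in the cellular chains $C_2$. The quotient $C_2/Z_2\cong Z_1$ fits into the exact sequence $0\to Z_1\to C_1\to C_0\to\Z\to0$. Over $\Z[g^{\pm1}]$, the $C_i$ are free and $\Z$ has projective dimension one, so $Z_1$ is projective. Thus there is a $\Z[g^{\pm1}]$-linear retraction $C_2\to Z_2$.

Both $\widetilde Y$ and $F$ have the homotopy type of wedges of $2$-spheres, so maps between them are classified by $H_2$. The retraction is therefore realized by a map $r\colon F\to\widetilde Y$ with $rq\simeq1$ and $rg\simeq gr$. It follows that $q$ embeds $V_n$, $C$-equivariantly, in $\pi_{n+1}(F)_{\langle g\rangle}$.

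Let $y\in\pi_{n+1}(F)$ represent a $D$-invariant class. It is carried by the summands indexed by some finite set $S\subseteq\pi$. Choose $c\in D$ outside $\langle g\rangle SS^{-1}$. Since $c$ commutes with $g$, the sets $\langle g\rangle S$ and $c\langle g\rangle S$ are disjoint. The retraction of $F$ onto the summands indexed by $\langle g\rangle S$ commutes with $g$, fixes $y$, and annihilates $cy$. Apply it to the relation $y-cy\in(1-g)\pi_{n+1}(F)$. We find that $y$ represents zero, which proves \eqref{eq:noinv}.

\emph{The image of $G_1(M)$ in $C$.} Rotation of loops is a circle action on $M$. By (G2), it gives an element of $G_1(M)$ that maps to $g$. Conversely, suppose that $c\in C$ is the image of an element of $G_1(M)$. Then $D=\langle g,c\rangle$ acts trivially on every $V_n$. Choose $n\geq1$ with $\Pi=\pi_{n+1}(Y)\neq0$. By Lemma~\ref{lem:shift}(1), $V_n\neq0$.

The group $D$ is infinite cyclic. This is clear in case (1), and follows from \eqref{eq:noinv} in case (2). In both cases $D$ lies in a split subgroup. Write $D=\langle s\rangle$ with $g=s^k$ and $k>0$. Triviality of the action says that $(1-s)\Pi=(1-s^k)\Pi$. Cancelling the injective factor $1-s$, we see that $1+s+\cdots+s^{k-1}$ is surjective on $\Pi$. Lemma~\ref{lem:shift}(1) forces $k=1$, so $c\in\langle g\rangle$.

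Thus $G_1(M)$ maps onto $\langle g\rangle\cong\Z$. Being abelian, it is isomorphic to $\Z\oplus(G_1(M)\cap V_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:loops}]
For a $2$-complex, combine Theorem~\ref{thm:loops} with Lemma~\ref{lem:cover}(2).

Let $Y$ be a $3$-manifold. By Lemma~\ref{lem:cover}(1), we may replace $Y$ by $Y_C$. A connected $3$-manifold that is not closed has the homotopy type of a $2$-complex. So it is enough to show that $Y_C$ is not closed.

Suppose that it is. Then $Y$ is closed, $C$ has finite index, and Poincar\'e duality gives $H^1(C;\Z C)\cong H^1_c(\widetilde Y)\cong\pi_2(Y)$. This group is non-zero, because $\widetilde Y$ is a non-compact, non-contractible, simply connected $3$-manifold. On the other hand, the spectral sequence of the central subgroup $\langle g\rangle$ identifies $H^1(C;\Z C)$ with the $C$-invariants of $\Z[C/\langle g\rangle]$. Hence $C/\langle g\rangle$ is finite. Then $\pi$ is torsion-free and virtually cyclic, so $\pi\cong\Z$. This case was excluded.
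\end{proof}

In the situation of Theorem~\ref{intro:loops}, all infinite cyclic subgroups are split. So no element $g\neq1$ fixes a non-zero class in a higher homotopy group. It follows from (G1) that $G_*(Y)=0$, and then from \eqref{eq:LS} that $G_*(\Lambda_1Y)=0$.

The cases left out of the theorem are easy for $2$-complexes and orientable $3$-manifolds. If $Y$ is aspherical, then $\Lambda_gY\simeq K(C,1)$, whose only Gottlieb group is the centre of $C$. If $Y=S^1\times S^2$, then every loop is cyclic and \eqref{eq:LS} applies.

\begin{example}
Let $Y=S^1\vee S^2$, with $\pi=\langle t\rangle$ and $\iota\in\pi_2(Y)$ the class of the sphere. For every $g\neq1$ we have $G_1(\Lambda_gY)\cong\Z^2$. The group $G_2(\Lambda_gY)\cong\pi_3(Y)_\pi$ is free abelian of infinite rank. A basis consists of the Hopf class and the Whitehead products $[\iota,t^j\iota]$ with $j\geq1$.
\end{example}

\begin{corollary}\label{cor:sum}
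Let $Y=N_1\#N_2$ be a connected sum of connected smooth manifolds without boundary, of dimension $d\geq3$, with $\pi\not\cong\Z/2*\Z/2$. If $g$ is not conjugate into $\pi_1(N_1)$ or $\pi_1(N_2)$, then $C$ is infinite cyclic, and the formulas of Theorem~\ref{thm:loops}(1) hold.
\end{corollary}

\begin{proof}
By the theory of free products, $C$ is infinite cyclic, has infinite index, and acts freely on the Bass--Serre tree. The quotient graph contains a circuit. It is the dual graph of the decomposition of $Y_C$ along the lifts of the connecting sphere. So some embedded circle in $Y_C$ meets one of these lifts transversely in a single point. A regular neighbourhood of their union has boundary $S^{d-1}$.

Since $Y_C$ is not compact, we may enlarge this neighbourhood by a tube around a properly embedded ray. The result is a submanifold $U\simeq S^1\vee S^{d-1}$ with boundary $\mathbb R^{d-1}$. If $U'$ is the closure of its complement, then $Y_C\simeq S^1\vee S^{d-1}\vee U'$. As $\pi_1(Y_C)\cong\Z$, the space $U'$ is simply connected. Thus $C$ is split, and $Y$ is not aspherical.
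\end{proof}

\section{Gottlieb Numbers of Rationally Essential Components}\label{sec:ranks}

In this section $X$ and $Y$ are finite, $Y$ is simply connected, and $Z=Y_\Q$ is its rationalization. Let $L=\pi_*(\Omega Z)$ be the homotopy Lie algebra, so that $L_n=\pi_{n+1}(Z)$. Components of based and unbased spaces of maps from a finite complex to $Y$ are nilpotent of finite type, and $Y\to Z$ induces their rationalizations \cite[Ch.II]{HMR}. We continue to write $f$ for the composite $X\to Z$.

Let $\theta\in\pi_n(\map_*(Z,Z;1))$ with $n\geq2$. Composing $\theta$ with $a\in\pi_k(Z)$ gives an element
$$\theta(a)\in\pi_n\big(\map_*(S^k,Z;a)\big)\cong\pi_{n+k}(Z).$$
With the usual signs, $a\mapsto\theta(a)$ is a derivation of $L$ of degree $n$; see \cite[\S4]{LS07}. If $Z$ is a wedge of rational spheres, then $L$ is free and the values of $\theta$ on the spheres can be prescribed arbitrarily. In that case every derivation of degree $n$ arises in this way.

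The first lemma holds for any $Y$ as above.

\begin{lemma}\label{lem:detect}
If $f\colon X\to Z$ is essential, then there is a non-zero class $a\in\pi_k(Z)$, for some $k$, such that for all $n\geq2$
$$\gamma_n(M)\ \geq\ \dim\big\{\theta(a):\theta\in\pi_n(\map_*(Z,Z;1))\big\}-\dim L_n .$$
\end{lemma}

\begin{proof}
Let $k\geq2$ be least such that $f$ is essential on the skeleton $X^k$, and put $S=X^{k-1}$. Deform $f$ so that it is constant on $S$. Then $f|_{X^k}$ is given by a cellular cochain with values in $\pi_k(Z)$, and this cochain is not a coboundary. Since $\pi_k(Z)$ is a rational vector space, the cochain takes a value $a\neq0$ on some integral cycle.

Represent this cycle by a map $(D^k,S^{k-1})\to(X^k,S)$, with boundary $\beta\colon S^{k-1}\to S$. We obtain a map from $X'=S\cup_\beta e^k$ to $X$. Its composite with $f$ is $aq$, where $q\colon X'\to S^k$ collapses $S$. The map $\beta$ is zero on reduced homology. The rational Hurewicz homomorphism of $\Omega\Sigma S$ is injective, by the Milnor--Moore theorem, so $\Sigma\beta$ has finite order.

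Consider the restriction fibration $\map(X',Z)\to\map(S,Z)$. Its fibre over the constant map is $\map_*(S^k,Z)$, which we base at $a$. The connecting homomorphism is
$$\partial\colon\pi_{n+1}(Z)\oplus[\Sigma^{n+1}S,Z]\longrightarrow\pi_{n+k}(Z).$$
On the first summand, naturality with respect to $q$ identifies $\partial$ with the connecting homomorphism of the evaluation fibration of $\map(S^k,Z;a)$. This is $y\mapsto\pm[a,y]$ \cite{Wh46}.

On the second summand, $\partial$ is the connecting homomorphism of $\map_*(X',Z)\to\map_*(S,Z)$. Acting by $a$ through the coaction $X'\to X'\vee S^k$ gives a fibre homotopy self-equivalence of this fibration, which moves the component of $0$ in the fibre to that of $a$. So we may compute at the trivial basepoint. There $\partial=\pm(\Sigma^{n+1}\beta)^*$, which vanishes because $\pi_{n+k}(Z)$ is torsion-free. The image of $\partial$ therefore has dimension at most $\dim L_n$.

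The class $\theta\circ f\in\pi_n(\map(X,Z;f))$ restricts on $X'$ to the image of $\theta(a)$ under the fibre inclusion. Hence the classes $\theta\circ f$ span a space of at least the stated dimension. This space is the rationalized image of the orbit map of $\map_*(Y,Y;1)$ acting on $M$. By (G2), it lies in $G_n(M)\otimes\Q$.
\end{proof}

From now on, $L=\LL(V)$ is a free graded Lie algebra, with $V$ positively graded and $2\leq\dim V<\infty$. Its enveloping algebra $UL=T(V)$ acts on $L$ by the adjoint action. We use Lazard elimination (see \cite[Ch.8]{Ne10}): the kernel of $\LL(V'\oplus V'')\to\LL(V')$ is the free Lie algebra on $T(V')\otimes V''$, embedded by the adjoint action. Let $\rho$ be the radius of convergence of the Hilbert series $\sum\dim L_n\,z^n$.

\begin{lemma}\label{lem:lie}
We have $\rho<1$. For each non-zero homogeneous $D\in UL$, there is an ideal $J\subseteq L$ on which $D$ acts injectively, and such that the Hilbert series of $L/J$ has radius of convergence greater than $\rho$.
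\end{lemma}

\begin{proof}
Choose a homogeneous basis $t,v_1,\dots,v_m$ of $V$. The kernel $I$ of $L\to\LL(t)$ is free on the elements $w_{ij}=\mathrm{ad}_t^{\,j}v_i$, for $j\geq0$. Fix $N\geq1$ such that $|w_{iN}|>|D|$ for all $i$. Let $J$ be the ideal of $I$ generated by the $w_{ij}$ with $j\geq N$. It is stable under $\mathrm{ad}_t$, and so is an ideal of $L$.

The algebra $U(I/J)$ is the tensor algebra on the $w_{ij}$ with $j<N$, and
$$R=U(L/J)=\bigoplus_{j\geq0}U(I/J)\,t^j.$$
For homogeneous $u\in U(I/J)$, we have $tu=\pm ut+[t,u]$ with $[t,u]\in U(I/J)$. Comparing the highest powers of $t$, we see that $R$ has no homogeneous zero divisors. The image of $D$ in $R$ is non-zero, because $J$ vanishes in degrees $\leq|D|$. Hence $D$ acts injectively on every free graded $R$-module.

By elimination, $J$ is a free Lie algebra, and $J/[J,J]$ is the free $U(I/J)$-module on the $w_{ij}$ with $j\geq N$. It is therefore the free $R$-module on $w_{1N},\dots,w_{mN}$. Its tensor powers are also free, since $R$ is a Hopf algebra. The successive quotients of the lower central series of $J$ embed in these tensor powers as $R$-modules. So $D$ is injective on each quotient. The series is finite in each degree, and so $D$ is injective on $J$.

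Put $w(z)=\sum_{i,j}z^{|w_{ij}|}$, and let $w_N(z)$ be the part of this sum with $j<N$. The Hilbert series of $UL$ and of $R$ are
$$\frac1{(1-z^{|t|})(1-w(z))}\qquad\text{and}\qquad\frac1{(1-z^{|t|})(1-w_N(z))}.$$
The function $w$ increases from $0$ to $\infty$ on $[0,1)$. So the radius of convergence of the first series is the solution $\rho'<1$ of $w(\rho')=1$. By the Poincar\'e--Birkhoff--Witt product formula, the series of $L$ and of $UL$ converge at the same points of $(0,1)$. Thus $\rho=\rho'$. Since $w_N(\rho)<1$, the series of $R$ converges beyond $\rho$, and hence so does that of $L/J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:growth}]
Suppose first that $f$ is rationally null. A pairing $S^n\times M\to M$ rationalizes, so $G_n(M)$ maps into $G_n(\map(X,Z;0))$. By \eqref{eq:LS}, this group is $G_n(Z)\oplus\G(\Sigma^nX,Z)$. It is a sum of Gottlieb groups of $Z$, because $\Sigma^nX$ is rationally a wedge of spheres. These groups lie in the centre of $L$, which is zero. Thus $G_n(M)$ is a finitely generated abelian torsion group, and is finite.

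Suppose now that $f$ is rationally essential, and let $a\in L$ be given by Lemma~\ref{lem:detect}. In $T(V)$, write $a=\sum_vD_v\,v$, with $v$ running over a homogeneous basis of $V$. Any derivation $\theta$ of $L$ of degree $n$ satisfies
$$\theta(a)=\sum_v(-1)^{n|D_v|}\,D_v\cdot\theta(v).$$
Indeed, the right-hand side, as a function of $a$, obeys the derivation rule and agrees with $\theta$ on $V$.

Choose $v$ with $D_v\neq0$, put $e=|v|$, and let $J$ be the ideal that Lemma~\ref{lem:lie} gives for $D_v$. For $x\in J_{n+e}$, let $\theta_x$ be the derivation that sends $v$ to $x$ and the other basis elements to zero. Then $x\mapsto\theta_x(a)=\pm D_v\cdot x$ is injective. Put $l_n=\dim L_n$ and $b_n=\dim(L/J)_n$. Lemma~\ref{lem:detect} gives
$$\gamma_n(M)\geq l_{n+e}-b_{n+e}-l_n\qquad(n\geq2).$$
Summing over $2\leq n\leq m$, we obtain
$$l_{m+1}\ \leq\ \sum_{n=2}^m\big(\gamma_n(M)+b_{n+e}\big)+\sum_{n=2}^{e+1}l_n .$$
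The series $\sum b_nz^n$ has radius of convergence greater than $\rho$, and $\rho<1$. If $\sum\gamma_n(M)z^n$ also had radius greater than $\rho$, then so would $\sum l_nz^n$, which is false. Hence $\limsup\gamma_n(M)^{1/n}\geq1/\rho$.

For the reverse inequality, induction over the cells of $X$ gives $\rk\pi_n(M)\leq\sum_ic_i\,\rk\pi_{n+i}(Y)$, where $c_i$ is the number of $i$-cells. Finally, $1/\rho=\limsup(\rk\pi_n(Y))^{1/n}$ by the definition of $\rho$.
\end{proof}

\section{Consequences and Concluding Remarks}\label{sec:final}

For any $X$ and $Y$, the map $(\theta,u)\mapsto(\theta\mid\theta u)$ gives a weak equivalence
\begin{equation}\label{eq:based}
\aut Y\times\map_*(X,Y;0)\ \simeq\ \map\big(Y\vee X,Y;(1\mid0)\big).
\end{equation}
Indeed, it trivializes the restriction fibration over $\aut Y$. This observation supplies the test cases for our last theorem.

\begin{proof}[Proof of Theorem~\ref{intro:sharp}]
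Take $X=S^1$ in \eqref{eq:based}. The resulting component $M=\aut Y\times\Omega Y$ is an H-space, so
\begin{equation}\label{eq:test}
\gamma_n(M)=\gamma_n(\aut Y)+\rk\pi_{n+1}(Y).
\end{equation}
If $\pi_*(Y)\otimes\Q$ is infinite-dimensional, then $G_n(M)$ is infinite for infinitely many $n$. If it is finite-dimensional, then every component of every $\map(X,Y)$ with $X$ finite has finite homotopy groups in all large degrees. This proves the second assertion.

Suppose that \eqref{eq:rank} holds on all components. Apply it to $M$ and to $\aut Y=\map(Y,Y;1)$, and subtract. By \eqref{eq:test}, $\gamma_{n+1}(Y)=\rk\pi_{n+1}(Y)$ for all $n\geq1$. So every homotopy class of $Y_\Q$ is a Gottlieb class. A simply connected rational space with this property is a product of Eilenberg--Mac\,Lane spaces \cite[\S3]{IO05}, and hence an H-space.

Conversely, suppose that $Z=Y_\Q$ is an H-space. Multiplication by $f$ is an equivalence $\map(X,Z;0)\to\map(X,Z;f)$. It factors through the orbit map of $\map(X,\aut Z;0)$, by way of left translations. The orbit map $\map(X,\aut Y;0)\to\map(X,Y;f)$ is therefore surjective on rational homotopy groups. By (G2),
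$$\gamma_n\big(\map(X,Y;f)\big)=\dim\pi_n\big(\map(X,Z;0)\big)=\sum_i\beta_i(X)\,\rk\pi_{n+i}(Y).$$
Taking $X$ to be a point shows that $\rk\pi_j(Y)=\gamma_j(Y)$ for all $j$. This gives \eqref{eq:rank}.
\end{proof}

\begin{remark}
For free loop spaces, the cyclic components are the only ones on which \eqref{eq:LS} can hold in its natural form. In \cite{LS}, the projection onto the first summand is induced by $\omega$. Rotation of loops shows that $g\in\omega_\#G_1(\Lambda_gY)$. So $\omega_\#$ maps $G_1(\Lambda_gY)$ into $G_1(Y)$ only if $g\in G_1(Y)$, and in that case \eqref{eq:LS} does hold, by \cite[Th.3.7]{LS08}.
\end{remark}

Some cases remain open. Theorem~\ref{thm:loops} says nothing about non-trivial loops of finite order. Theorem~\ref{intro:growth} gives the exact growth rate of the Gottlieb numbers, but not the individual numbers. Most importantly, for a general domain we have no formula when $G_1(Y,X;f)=1$. By \eqref{eq:based}, such a formula would determine the Gottlieb groups of the based function space $\map_*(X,Y;0)$ for every $X$ and every simply connected $Y$. Those groups are not computed here or in \cite{LS}.

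\end{document}
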